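\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\cc}{{\mathbb C}}
\newcommand{\rr}{{\mathbb R}}
\newcommand{\qq}{{\mathbb Q}}
\newcommand{\zz}{{\mathbb Z}}
\newcommand{\Oo}{{\mathcal O}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\Utrop}{U^{\rm trop}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}

\begin{document}

\title[Special skeleton and cone conjecture]{The special skeleton of an acyclic cluster variety, and the non-Archimedean cone conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

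\begin{abstract}
Let $U$ be the cluster variety of an acyclic quiver, with coefficients of full rank. We prove that a log canonical place of $U$ is special, in the sense of K-stability, exactly when it lies over the cluster complex. It follows that the analogue of the Morrison--Kawamata cone conjecture for special skeleta fails in every dimension at least three. It still fails if automorphisms are replaced by arbitrary integral piecewise linear symmetries.
\end{abstract}

\maketitle

\section{Introduction}

An affine log Calabi--Yau variety $U$ has a dual complex, and the cone over it is the space $\Utrop$ of log canonical places. Some of these valuations degenerate a log Fano compactification of $U$ to another klt log Fano pair. They are called {\em special}, and they make up the {\em special skeleton} in the dual complex. Liu \cite{Liu} has shown that the special skeleton depends only on $U$, so $\Aut(U)$ acts on it. For the complement of the Markov cubic in ${\mathbb A}^3$ he finds an isolated point together with a hyperbolic plane and its cusps, tiled by the translates of a rational polyhedron. He raises the possibility of a non-Archimedean analogue of the cone conjecture \cite[\S 6]{Liu}.

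We look at the following varieties. Let $Q$ be an acyclic quiver with $n$ vertices, and let $A$ be a cluster algebra for $Q$, with invertible frozen variables and an exchange matrix of full rank. Every seed has $n$ distinguished Laurent monomials $y_1,\ldots ,y_n$, the $\hat y$-variables of \cite{FZ}. Put $U=\Spec A^H$, where $H$ is a possibly trivial torus which rescales the cluster variables, fixes the $y_j$, and acts freely on $\Spec A$. This is a smooth affine log Calabi--Yau variety (Section \ref{sec-cluster}).

\begin{theorem}
\label{main}
A valuation $v\in \Utrop$ is special if and only if there is a seed in which
$$
v(y_1)\geq 0,\ \ldots ,\ v(y_n)\geq 0.
$$
In that case $\Spec \gr_v\Oo(U)$ is isomorphic to the open subset of $U$ where the cluster variables $x_i$ with $v(y_i)>0$ do not vanish.
\end{theorem}

Let $G$ be a group acting on $\Utrop$ by integral piecewise linear automorphisms and preserving the set of special valuations. Say that $G$ has the {\em cone property} if there is a finite union $\Pi$ of closed rational polyhedral cones, consisting of special valuations, such that $G\cdot \Pi$ contains every divisorial special valuation. This formulation is ours. It asks for less than a rational polyhedral fundamental domain, which is the conclusion of the classical cone conjecture \cite{Totaro} and of \cite[Theorem 1.4]{Liu}.

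\begin{theorem}
\label{cone}
If the mutation class of $Q$ is infinite, then no such group $G$ has the cone property. In particular, in each dimension $d\geq 3$ there is a smooth affine log Calabi--Yau variety whose automorphism group does not have it. If the mutation class of $Q$ is finite and $H$ is trivial, then $\Aut(U)$ has the cone property.
\end{theorem}

By Buan and Reiten \cite{BR}, a connected acyclic quiver has finite mutation class exactly when it is Dynkin, Euclidean, or has at most two vertices. So failure is the usual case.

\subsection{Strategy of the proof}
The valuations in $\Utrop$ are partially ordered by their values on regular functions. Liu proves that the special ones are those which are maximal and finitely generated. The main task is therefore to decide which valuations are maximal.

Suppose that all $v(y_j)\geq 0$ in some seed. Then every character of the seed torus is a lowest term of a regular function, which leaves no room to increase $v$. This is Proposition \ref{maximal}.

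In the other direction, we begin with two vertices joined by $b\geq 2$ arrows. Their cluster complex misses a cone, which we call the {\em gap}. An inequality for Newton polygons shows that $v$ is not maximal if two of its coordinates $v(y_i),v(y_j)$, in any seed, fall into the gap (Proposition \ref{dominated}). The central step is Theorem \ref{reduction}: every rational point outside of the cluster complex falls into a gap in some seed. We prove this by splitting exceptional modules off a general representation of $Q$. Irrational valuations are treated in Section \ref{sec-skeleton}, using the fact that a variety cannot be isomorphic to a proper open subset of itself.

For $b\geq 3$ the edges of the gap are irrational, and a bound for $b$ can be read off from them in any integral piecewise linear coordinates. If the mutation class is infinite, the special skeleton thus has infinitely many local shapes. A polyhedron inside it meets only finitely many of them. This gives Theorem \ref{cone}.

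\subsection{Relation with other work}
Liu, Xu and Zhuang \cite[\S 6]{LXZ} found the special valuations for a nodal plane cubic, and they form an interval with irrational ends. Peng treated nodal anticanonical curves on del Pezzo surfaces, see \cite[Remark 1.6]{Liu}. Further surfaces, and the Markov threefold, are computed in \cite{Liu}. The equivalence between specialness and maximality from that paper is used throughout.

It is well known that seeds give toric degenerations, by Gross, Hacking, Keel and Kontsevich \cite{GHKK} and, in the language of valuations, by Fujita and Oya \cite{FO}. The ``if'' half of Theorem \ref{main} is close to those results. The main new points are the converse and Theorem \ref{cone}.

Several of the steps have precedents. The calculation with two vertices is a valuative counterpart of the rank two dominance regions of Rupel and Stella \cite{RS}, for the order introduced by Qin \cite{Qin}. The descent in Section \ref{sec-red} is modelled on the algorithm of Derksen and Weyman \cite{DW} for the canonical decomposition, combined with the reduction of Iyama and Yoshino \cite{IY}. Lemma \ref{local} is a version of the neighborhoods of $g$-vector cones studied by Asai \cite{Asai}.

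\subsection{Other varieties}
We do not decide the cone property for all affine log Calabi--Yau surfaces. Nor do we treat quivers which are not mutation equivalent to acyclic ones, since Section \ref{sec-red} needs a hereditary algebra.

\section{Special valuations}

We work over $\cc$. Following \cite{Liu}, an {\em affine log Calabi--Yau variety} is a klt variety $U=X-D$, where $(X,D)$ is a projective log canonical pair with $K_X+D\sim_{\qq}0$, and $D$ is reduced and is the support of an effective ample Cartier divisor $L$. The set of log canonical places of $(X,D)$ is denoted by $\Utrop$.

Let $V_k\subset \Oo(U)$ be the space of functions with poles bounded by $kL$. A valuation $v\in \Utrop$ is {\em finitely generated} if the algebra $\bigoplus_k \gr_v V_k$ is. It is {\em special} if moreover the resulting degeneration of the log Fano pair $(X,D-\epsilon L)$ is klt. Write $v\preceq w$ if $v(f)\leq w(f)$ for all $f\in \Oo(U)$. We only use specialness through the following result, \cite[Theorems 1.1 and 1.3]{Liu}.

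\begin{theorem}[Liu]
\label{liu}
These notions do not depend on the compactification. A valuation in $\Utrop$ is special if and only if it is finitely generated and maximal for $\preceq$. A divisorial valuation in $\Utrop$ is special if and only if it is maximal.
\end{theorem}

Let ${\mathbb T}$ be a torus with cocharacter lattice $\Lambda$. A vector $v\in \Lambda_{\rr}$ defines the {\em monomial valuation} which sends $f=\sum c_ax^a$ to the minimum of $v\cdot a$ over $c_a\neq 0$. The sum of the terms attaining the minimum is the initial form $\ini_vf$. For a space of Laurent polynomials, we identify $\gr_v$ with the span of its initial forms. Rational vectors give divisorial valuations.

The next lemma is standard.

\begin{lemma}
\label{compactify}
Let $U$ be a smooth affine variety containing an open torus ${\mathbb T}$. Assume that the invariant volume form $\Omega$ of ${\mathbb T}$ has no zeros or poles on $U$. Then $U$ is an affine log Calabi--Yau variety, and $\Utrop=\Lambda_{\rr}$.
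\end{lemma}
\begin{proof}
Take a simple normal crossings compactification $(Y,D_Y)$ such that $D_Y$ is the support of an effective ample divisor $L_Y$. The form $\Omega$ has at most simple poles, so it gives $K_Y+D_Y\sim E$ with $E\geq 0$ supported in $D_Y$. The Iitaka dimension of $E$ is zero because $U$ contains ${\mathbb T}$. Since $D_Y$ is $\qq$-linearly equivalent to a big klt boundary, the minimal model program ends with a good minimal model $Y'$ \cite{BCHM}. This program contracts $E$ and does not touch $U$. The complement of the affine set $U$ in $Y'$ is a divisor, so it is the support of the image $L'$ of $L_Y$.

The variety $Y'$ is of Fano type, so $L'$ has an ample model $X$. In it, $U$ is the complement of an ample divisor, and $\Omega$ has a simple pole along every component of $D=X-U$. Hence $(X,D)$ is crepant birational to a toric pair. It is therefore log canonical, and its log canonical places are the monomial valuations.
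\end{proof}

A special valuation can be moved a little without changing its graded ring, cf.\ \cite[\S 2]{LXZ}. Here is the form which we need.

\begin{lemma}
\label{move}
In the situation of Lemma \ref{compactify}, let $v$ be special. Then $v$ lies in a relatively open rational polyhedral cone $\Gamma\subset \Lambda_{\rr}$ such that every $w\in \Gamma$ is maximal and has $\gr_w\Oo(U)=\gr_v\Oo(U)$.
\end{lemma}
\begin{proof}
Lift homogeneous generators of $\bigoplus_k\gr_vV_k$ to a finite set $F$ of functions. As $V_k$ is finite dimensional, each $f\in V_k$ is a linear combination of products $p$ of elements of $F$ with $v(p)\geq v(f)$. So an inequality $v\preceq u$ can be tested on $F$.

Let $\Gamma$ be the set of $w$ with $\ini_wf=\ini_vf$ for all $f\in F$. For $w\in \Gamma$ we have $\gr_vV_k\subset \gr_wV_k$, and both have the dimension of $V_k$. This gives the equality of graded rings.

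Suppose $w\preceq w+\delta$, and let $f\in F$. The function $s\mapsto (w+s\delta)(f)$ is concave, so its right derivative at $0$ is nonnegative. That derivative depends only on $\ini_wf$. Hence $(v+s\delta)(f)\geq v(f)$ for small $s>0$. Thus $v\preceq v+s\delta$, and maximality of $v$ gives $\delta=0$.
\end{proof}

\section{Cluster varieties}
\label{sec-cluster}

A seed $t$ consists of variables $x_1,\ldots ,x_m$, of which the first $n$ are mutable, and an integer $m\times n$ matrix $(b_{ij})$ of rank $n$. The upper square block is skew-symmetric, and in the initial seed it is the matrix of $Q$. Put
$$
y_j=\prod_{i=1}^m x_i^{b_{ij}},\qquad j=1,\ldots ,n.
$$
These monomials are multiplicatively independent. The $\cc$-algebra $A$ is generated by the variables of all seeds and the inverses of the frozen variables.

By Berenstein, Fomin and Zelevinsky \cite[\S 1]{BFZ}, $A$ is the intersection of the Laurent rings of any one seed and its $n$ neighbors. In other words, a Laurent polynomial $f$ in the seed $t$ lies in $A$ if and only if, for each $i\leq n$,
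\begin{equation}
\label{divis}
\mbox{$(1+y_i)^k$ divides the coefficient of $x_i^{-k}$ in $f$, for all $k>0$.}
\end{equation}
The variety $\Spec A$ is smooth \cite{Muller}, and each seed gives an open torus in it.

Let $H$ be a subtorus of the initial torus on which all the $y_j$ are trivial. It acts on $A$, and all cluster variables are eigenvectors. We assume that the action on $\Spec A$ is free. Then $\Spec A$ is a principal $H$-bundle over the smooth affine variety $U=\Spec A^H$.

The invariant volume forms of the seed tori agree up to sign. The union of these tori has ring of functions $A$, so its complement has codimension at least two. Hence the form has no zeros or poles on $\Spec A$, and it descends to such a form on $U$. Lemma \ref{compactify} now shows that $U$ is an affine log Calabi--Yau variety. Every seed identifies $\Utrop$ with $\Lambda_{\rr}$, where $\Lambda$ is $\zz^m$ modulo the cocharacters of $H$. The changes of chart are integral piecewise linear, as is the action of $\Aut(U)$. When convenient we lift a point of $\Utrop$ to a monomial valuation on $A$.

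We shall often freeze some variables. Fix a seed $t$ and $J\subset \{1,\ldots ,n\}$. Let $A_{t,J}$ be the cluster algebra in which only the indices of $J$ are mutable, and the other variables are inverted. Its quiver is again mutation equivalent to an acyclic one \cite{BMR}. So $A_{t,J}$ consists of the Laurent polynomials satisfying \eqref{divis} for $i\in J$. Comparing this with the description by generators, we get
$$
A_{t,J}=A[\,x_i^{-1}\ :\ i\notin J\,].
$$
Thus $U_{t,J}:=\Spec A_{t,J}^H$ is an open subset of $U$. It is unchanged if we replace $t$ by a {\em $J$-mutation} of $t$, meaning a seed obtained by a sequence of mutations at indices in $J$. By \eqref{divis}, $x_j$ is not a unit of $A_{t,J}$ for $j\in J$. Therefore
\begin{equation}
\label{strict}
J'\subsetneq J\quad \Longrightarrow\quad U_{t,J'}\subsetneq U_{t,J}.
\end{equation}

\section{Tropical points}

For $v\in \Utrop$ and a seed $t$, put $\theta^t(v)=(v(y_1),\ldots ,v(y_n))$. In the chart of $t$ this is a surjective linear map to $\rr^n$. The mutation rule for the $y_j$ \cite{FZ} shows that, if $t'$ is the mutation of $t$ at $k$, then
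\begin{equation}
\label{rule}
\theta^{t'}_k=-\theta^t_k,\qquad
\theta^{t'}_j=\theta^t_j+[b_{kj}]_+\theta^t_k-b_{kj}\min(\theta^t_k,0)\quad (j\neq k),
\end{equation}
where $[b]_+=\max(b,0)$.

A {\em tropical point} is a collection $\theta=(\theta^t)$ obeying \eqref{rule}. It is determined by any one $\theta^t\in \rr^n$. The {\em chamber} of $t$ is the set where $\theta^t\geq 0$. The union $\Cc$ of the chambers is the support of the {\em cluster complex} of Fock and Goncharov \cite{FG}. For a point in the chamber of $t$, its {\em zero set} is $\{j:\theta^t_j=0\}$.

The coordinates $\theta^t_J=(\theta^t_j)_{j\in J}$ define a tropical point for $A_{t,J}$, compatibly with $J$-mutations. We write $\Cc_{t,J}\subset \rr^J$ for the corresponding union of chambers.

Formula \eqref{rule} is also the rule for $g$-vectors, after reversing the arrows of $Q$. It can therefore be studied in the cluster category \cite{BMRRT} \cite{CK} of $Q$ or of its opposite. Recall that the objects of this triangulated category are sums of modules over the path algebra and shifted projective modules. Short exact sequences give triangles. For modules $M$ and $N$, the morphisms $M\rightarrow N[1]$ form the space $\Ext^1(M,N)\oplus \Ext^1(N,M)^*$. Each seed $t$ has a cluster-tilting object $T^t=T^t_1\oplus \cdots \oplus T^t_n$. All cluster-tilting objects occur, and every indecomposable rigid object is a summand of one.

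Say that an object $M$ {\em represents} an integral tropical point $\theta$ if, for every seed $t$, there is a triangle
\begin{equation}
\label{present}
\bigoplus_i (T^t_i)^{[-\theta^t_i]_+}\longrightarrow \bigoplus_i (T^t_i)^{[\theta^t_i]_+}\longrightarrow M\longrightarrow .
\end{equation}

\begin{theorem}[Dehy--Keller, Plamondon]
\label{generic}
Every rigid object represents an integral tropical point. Every integral tropical point is represented by some object.
\end{theorem}
\begin{proof}
The first statement is in \cite{DK}. By \cite[Theorem 1.3 and its proof]{Plamondon}, the cone of a general morphism as in \eqref{present} for one seed is the cone of a general such morphism for any other given seed. There are countably many seeds, so a very general morphism works for all of them.
\end{proof}

In particular, {\em an integral point of $\Cc$ has $\theta^t\leq 0$ for some $t$}. Indeed, it is represented by a sum of summands of some cluster-tilting object $T$, and we can use the seed of $T[-1]$.

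\begin{theorem}[Cao--Li \cite{CL}]
\label{restrict}
If $\theta\in \Cc$, then $\theta^t_J\in \Cc_{t,J}$ for all $t$ and $J$.
\end{theorem}

This is the ``enough $g$-pairs'' property. The last ingredient is an approximate inverse for each cluster variable.

\begin{lemma}
\label{inverse}
Let $x_i$ be a mutable variable of a seed $t$. There is an element $x_i^*\in A$ with the following property. In every seed obtained from $t$ without mutating at $i$,
$$
x_ix_i^*=1+y_iP(y_1,\ldots ,y_n)
$$
for a polynomial $P$ with $P(0)=1$, which may depend on the seed.
\end{lemma}
\begin{proof}
Use the cluster character formula \cite{Palu} \cite{FK}, with the orientation for which $g$-vectors are indices. Take the cluster variable of $T_i^t[1]$. In each of the seeds in question its $g$-vector is minus the $i$-th basis vector. Its $F$-polynomial counts the submodules of an indecomposable injective module whose socle is the $i$-th simple module. Every nonzero submodule contains the socle. So the product of this variable with $x_i$ has the form $c\,(1+y_iP)$, where $c$ is a Laurent monomial in the frozen variables.

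Choose a monomial valuation $u$ with $u(y_i)=1$ and $u(y_j)=0$ for $j\neq i$. By \eqref{rule} these values are the same in all our seeds. Hence the monomials $c,c'$ of two seeds satisfy $u(c/c'-1)>0$, which forces $c=c'$. Dividing by $c$ gives $x_i^*$.
\end{proof}

\section{Valuations over the chambers}

\begin{proposition}
\label{maximal}
Suppose $\theta(v)$ lies in the chamber of $t$, with zero set $J$. Then $v$ is maximal, and $\gr_v\Oo(U)\cong \Oo(U_{t,J})$.
\end{proposition}
\begin{proof}
Work in the seed $t$. Let $x^a$ be an $H$-invariant Laurent monomial. Replace each factor $x_i^{-1}$ with $i\leq n$ by $x_i^*$. The result is a function $f_a\in \Oo(U)$, equal to $x^a$ times a polynomial in the $y_j$ with constant term $1$. Hence $v(f_a)=v\cdot a$, while $w(f_a)\leq w\cdot a$ for every $w\in \Utrop$. If $v\preceq w$, then $v\cdot a\leq w\cdot a$ for all such $a$, and so $v=w$.

For $j\in J$, the polynomial $1+y_j$ is homogeneous for $v$. So condition \eqref{divis} at $j$ passes from $f$ to $\ini_vf$, and $\gr_vA\subset A_{t,J}$. Conversely, the variables of the $J$-mutations of $t$ are $v$-homogeneous elements of $A$. So are the inverses of the frozen variables. Finally, $x_i^{-1}=\ini_vx_i^*$ for mutable $i\notin J$. Thus $\gr_vA=A_{t,J}$, and we take $H$-invariants.
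\end{proof}

The same elements $x_i^*$ give the local structure of $\Cc$.

\begin{lemma}
\label{local}
Let $\theta$ lie in the chamber of $t$, with zero set $J$. It has a neighborhood $W$ such that $\eta^{t'}_i>0$ for every $\eta\in W$, every mutable $i\notin J$, and every $J$-mutation $t'$ of $t$. Consequently, a point $\eta\in W$ lies in $\Cc$ if and only if $\eta^t_J\in \Cc_{t,J}$. In that case it lies in the chamber of a $J$-mutation of $t$, with zero set contained in $J$.
\end{lemma}
\begin{proof}
Let $\eta=\theta(w)$ and $h_i=x_ix_i^*-1$. The number $w(h_i)$ is a continuous function of $\eta$, equal to $\theta^t_i>0$ at $\eta=\theta$. Let $W$ be the set where it is positive for all mutable $i\notin J$. In any $J$-mutation $t'$, the monomial $y_i$ occurs in $h_i$, so $\eta^{t'}_i\geq w(h_i)>0$. The rest follows from Theorem \ref{restrict}.
\end{proof}

\begin{corollary}
\label{finite}
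A finite union $\Pi$ of closed polyhedral cones contained in $\Cc$ is covered by finitely many chambers.
\end{corollary}
\begin{proof}
Use induction on $n$, the case $n=0$ being trivial. A nonzero $\theta\in \Pi$ lies in the chamber of some $t$, with a zero set $J$ of size less than $n$. By Theorem \ref{restrict} the projection of $\Pi$ to $\rr^J$ lies in $\Cc_{t,J}$. By induction it is covered by the chambers of finitely many $J$-mutations of $t$. By Lemma \ref{local}, the chambers of these same seeds cover a neighborhood of $\theta$ in $\Pi$. Conclude by compactness of the set of rays in $\Pi$.
\end{proof}

\section{The case of two vertices}

\begin{definition}
A tropical point $\theta$ {\em falls into a gap} if there are a seed $t$ and mutable indices $i,j$ with $b=b_{ij}>0$ such that
\begin{equation}
\label{gap}
\theta^t_i>0>\theta^t_j,\qquad (\theta^t_i)^2+b\,\theta^t_i\theta^t_j+(\theta^t_j)^2\leq 0.
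\end{equation}
\end{definition}

This requires $b\geq 2$. The name comes from the following well-known description.

\begin{lemma}
\label{ranktwo}
Suppose $n=2$ and $b=b_{12}\geq 0$. The complement of $\Cc$ is the set \eqref{gap} with $(i,j)=(1,2)$.
\end{lemma}
\begin{proof}
If $b=0$, or $\theta_1\leq 0$, or $\theta_2\geq 0$, then at most two mutations make both coordinates nonnegative. Otherwise put $r=-\theta_1/\theta_2>0$. Mutation at $2$ leads to the previous case if $r\geq b$. If not, it exchanges the roles of the indices and replaces $r$ by $1/(b-r)$. Likewise, mutation at $1$ leads to the previous case if $r\leq 1/b$, and otherwise replaces $r$ by $b-1/r$.

The set $r+1/r\leq b$ is contained in $(1/b,b)$ and is preserved by both operations, so its points are not in $\Cc$. Outside this set, the first operation increases $r$ when $r\geq 1$, and the second decreases $r$ when $r<1$. There are no fixed points there, so the iteration leaves $(1/b,b)$.
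\end{proof}

We now return to arbitrary $n$. No condition is put on the remaining coordinates in the next statement.

\begin{proposition}
\label{dominated}
If $\theta(v)$ falls into a gap, then $v$ is not maximal.
\end{proposition}
\begin{proof}
Work in the seed of \eqref{gap}. Write $v(y_i)=b\beta$ and $v(y_j)=-b\alpha$, so that $\alpha,\beta>0$ and
$$
\alpha/\beta+\beta/\alpha\leq b.
$$
Let $u$ be the monomial valuation obtained from $v$ by adding $\alpha$ to the weight of $x_i$ and $\beta$ to the weight of $x_j$. Then $u(y_i)=u(y_j)=0$, so $u\neq v$ in $\Utrop$. We will show that $v\preceq u$.

Let $f\in A$ be nonzero and put $g=\ini_uf$. It is enough to find an exponent $a$ of $g$ with $\alpha a_i+\beta a_j\geq 0$, for then $v(f)\leq v\cdot a\leq u\cdot a=u(f)$. Suppose there is none. Let $-k$ and $-l$ be the lowest powers of $x_i$ and $x_j$ in $g$. Then
$$
s:=\alpha k+\beta l>0.
$$

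We claim that $g$ has an exponent $a$ with $a_i=-k$ and $a_j\geq bk-l$. For $k\leq 0$ this is immediate. For $k>0$, note that $g$ satisfies \eqref{divis} at $i$, since $1+y_i$ is $u$-homogeneous. The coefficient of $x_i^{-k}$ is thus a nonzero multiple of $(1+y_i)^k$. It contains two terms whose degrees in $x_j$ differ by at least $bk$, which proves the claim.

For this exponent, $\alpha a_i+\beta a_j<0$ gives $b\beta k<s$. In the same way $b\alpha l<s$. Therefore
$$
s=\alpha k+\beta l<\frac{s}{b}\left(\frac{\alpha}{\beta}+\frac{\beta}{\alpha}\right)\leq s,
$$
a contradiction.
\end{proof}

\section{Reduction to two vertices}
\label{sec-red}

\begin{theorem}
\label{reduction}
A rational tropical point which is not in $\Cc$ falls into a gap.
\end{theorem}

The proof takes up this section and is by induction on $n$. For $n\leq 1$ there is nothing to prove, and $n=2$ is Lemma \ref{ranktwo}. Let $n\geq 3$, and suppose that $\theta\notin \Cc$ falls into no gap. After scaling, $\theta$ is integral and is represented by an object $M\neq 0$.

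Let $R$ be an indecomposable rigid object, and choose a seed whose cluster-tilting object contains $R$. Freeze the index of $R$. By induction, the other $n-1$ coordinates of $\theta$ lie in the smaller cluster complex. Without mutating at $R$, we can therefore make them all nonnegative. We can also make them all nonpositive, by the remark after Theorem \ref{generic}.

In the first case the coordinate at $R$ is negative, because $\theta\notin \Cc$. So \eqref{present} is a triangle
\begin{equation}
\label{left}
R^p\longrightarrow T'\longrightarrow M\longrightarrow R^p[1],
\end{equation}
where $T'\oplus R$ is rigid and $R$ is not a summand of $T'$. Applying the second case to $R[-1]$ and rotating gives a triangle
\begin{equation}
\label{right}
M\longrightarrow T''\longrightarrow R^q\longrightarrow M[1]
\end{equation}
with $T''\oplus R$ rigid.

\begin{lemma}
\label{nosummand}
The object $M$ has no nonzero rigid summand. In particular it is a module.
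\end{lemma}
\begin{proof}
Suppose $R$ is an indecomposable rigid summand. Its inclusion in $M$ lifts to $T'$ in \eqref{left}, since there are no nonzero morphisms $R\rightarrow R^p[1]$. This makes $R$ a summand of $T'$, which it is not.
\end{proof}

From here on, $\Hom$ and $\Ext^1$ are taken in the category of modules. Write $X\perp Y$ if $\Hom(X,Y)=\Ext^1(X,Y)=0$. An indecomposable rigid module is called {\em exceptional}. By a {\em cut} of $M$ we mean an exact sequence of one of the two kinds
\begin{align*}
0\rightarrow R^a\rightarrow M\rightarrow N\rightarrow 0&\quad \mbox{with } R\perp N,\\
0\rightarrow N\rightarrow M\rightarrow R^a\rightarrow 0&\quad \mbox{with } N\perp R,
\end{align*}
where $R$ is exceptional and $a\geq 0$.

\begin{lemma}
\label{cutrigid}
In any cut, $N$ is rigid.
\end{lemma}
\begin{proof}
Take a cut of the first kind. Let $0\rightarrow R^e\rightarrow Z\rightarrow N\rightarrow 0$ be the universal extension, so that $\Ext^1(Z,R)=0$. Also $\Ext^1(R,Z)=0$, since $R\perp N$. The fiber product of $Z$ and $M$ over $N$ is an extension of $Z$ by $R^a$, and so it splits. We obtain an exact sequence
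$$
0\rightarrow R^e\rightarrow Z\oplus R^a\rightarrow M\rightarrow 0.
$$
In the cluster category, form the homotopy fiber product of $Z\oplus R^a\rightarrow M$ with the map $T'\rightarrow M$ of \eqref{left}. It is an extension of $Z\oplus R^a$ by $R^p$, and also of $T'$ by $R^e$. Both split, so
$$
Z\oplus R^{a+p}\cong T'\oplus R^e.
$$
Hence $Z$ is rigid. As the path algebra is hereditary, $\Ext^1(Z,N)$ is a quotient of $\Ext^1(Z,Z)=0$. As $\Hom(R,N)=0$, the group $\Ext^1(N,N)$ injects into $\Ext^1(Z,N)$. So $N$ is rigid.

For a cut of the second kind, reverse all the arrows and use \eqref{right}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{reduction}]
Cuts exist: take for $R$ a simple projective module, and for $R^a$ the sum of its images in $M$. Write $|N|$ for the number of indecomposable summands of $N$, counted with multiplicity. Choose a cut, of either kind, for which $a+|N|$ is minimal. The argument is self-dual, so we may assume that it is of the first kind.

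The module $N$ is rigid, and it is nonzero by Lemma \ref{nosummand}. By Happel and Ringel \cite[\S 4]{HR}, there is no cycle of nonzero maps between distinct indecomposable summands of a rigid module. So we can write $N=S^c\oplus N'$ with $S$ exceptional, $c>0$ and $N'\perp S$. Let $K\subset M$ be the inverse image of $N'$, so that
\begin{equation}
\label{Kseq}
0\rightarrow R^a\rightarrow K\rightarrow N'\rightarrow 0
\end{equation}
is exact. Then $K\perp S$, and $0\rightarrow K\rightarrow M\rightarrow S^c\rightarrow 0$ is a cut of the second kind. Minimality gives $|K|\geq a+|N'|$.

On the other hand, $R^a$ is the sum of the images of all maps $R\rightarrow K$. Hence \eqref{Kseq} is a direct sum of exact sequences, one for each indecomposable summand of $K$. Each of these contributes at least $1$ to $a+|N'|$, and at least $2$ if both of its ends are nonzero. It follows that \eqref{Kseq} splits. The summand $N'$ of $N$ then lifts to a summand of $M$, so $N'=0$ by Lemma \ref{nosummand}.

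Thus $M$ is an extension of $S^c$ by $R^a$, with $R\perp S$. An exceptional pair extends, on either side, to an exceptional sequence of length $n$ \cite{CB}. Since $n\geq 3$, there is an exceptional module $R'$ with $R'\perp R$ and $R'\perp S$. Then $R'\perp M$, which gives a cut with $a=0$ and $N=M$. By Lemma \ref{cutrigid} the module $M$ is rigid, contradicting Lemma \ref{nosummand}.
\end{proof}

\section{The special skeleton}
\label{sec-skeleton}

Propositions \ref{maximal} and \ref{dominated}, together with Theorems \ref{liu} and \ref{reduction}, settle the divisorial case.

\begin{corollary}
\label{rational}
For a rational point $v\in \Utrop$, the following are equivalent: $v$ is special; $v$ is maximal; $\theta(v)\in \Cc$.
\end{corollary}

\begin{proposition}
\label{irrational}
Every special valuation $v\in \Utrop$ has $\theta(v)\in \Cc$.
\end{proposition}
\begin{proof}
Let $\Gamma$ be the cone given by Lemma \ref{move}. Its rational points are dense in it, and they lie over $\Cc$ by Corollary \ref{rational}. Choose a seed $t$ such that the closed subset
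$$
\Gamma_t=\{w\in \Gamma\ :\ \theta^t(w)\geq 0\}
$$
is nonempty. Since $\Gamma$ is connected, it suffices to show that $\Gamma_t$ is open in $\Gamma$.

Let $w\in \Gamma_t$ have zero set $J$, and let $w'$ be a nearby rational point of $\Gamma$. By Lemma \ref{local}, $\theta(w')$ lies in the chamber of a $J$-mutation $t'$, with zero set $J'\subset J$. So $U_{t',J'}$ is an open subset of $U_{t',J}=U_{t,J}$. These two varieties are isomorphic, by Proposition \ref{maximal} and Lemma \ref{move}. An injective endomorphism of a variety is surjective \cite{Ax}, so they are equal. By \eqref{strict} we get $J'=J$, that is, $\theta^t_J(w')=0$.

By continuity $\theta^t_J$ vanishes on a neighborhood of $w$ in $\Gamma$. The other coordinates are positive near $w$, so $\Gamma_t$ is open.
\end{proof}

It remains to see that the irrational points over $\Cc$ are special. This is not needed for the negative part of Theorem \ref{cone}. We use two facts about theta functions. First, they form a basis of $A$, and in any seed they have the form $x^gP(y_1,\ldots ,y_n)$ with $P(0)=1$, for distinct exponents $g$ \cite{GHKK} \cite{Qin}. Second, Cheung, Magee, Mandel and Muller \cite{CMMM} prove that they are valuatively independent: for every monomial valuation $u$,
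$$
u\Big(\sum c_g\vartheta_g\Big)=\min_{c_g\neq 0}u(\vartheta_g).
$$

\begin{proposition}
If $\theta(v)\in \Cc$, then $v$ is special.
\end{proposition}
\begin{proof}
Let $\theta(v)$ lie in the chamber of $t$, with zero set $J$. The space $V_k\subset \Oo(U)$ is cut out by lower bounds for finitely many monomial valuations, so it is spanned by theta functions. Their initial forms for $v$ are obtained by putting $y_i=0$ for $i\notin J$ in the polynomials $P$, and they are linearly independent. Hence $\bigoplus_k\gr_vV_k$ depends only on $t$ and $J$. It is finitely generated, by Corollary \ref{rational} applied to a rational point with the same $t$ and $J$. Since $v$ is maximal, it is special.
\end{proof}

Together with Propositions \ref{maximal} and \ref{irrational}, this proves Theorem \ref{main}.

\section{The non-Archimedean cone conjecture}

We can now prove Theorem \ref{cone}. Let $p\in \Utrop$ be rational and special. In the chart of a seed, define the {\em tangent cone} $K_p\subset \Lambda_{\rr}$ as the closure of the set of rational $\delta$ such that $p+\epsilon\delta$ is special for all small rational $\epsilon>0$. Say that $p$ and $p'$ have the same {\em type} if some integral piecewise linear automorphism of $\Lambda_{\rr}$ takes $K_p$ to $K_{p'}$.

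The directional derivative of an integral piecewise linear automorphism is again such an automorphism. So the type does not depend on the chart, and it is preserved by any group $G$ as in the introduction.

Suppose $\theta(p)$ lies in the chamber of $t$, with zero set $J$. By Corollary \ref{rational} and Lemma \ref{local}, in the chart of $t$ we have
\begin{equation}
\label{tangent}
K_p=(\theta^t_J)^{-1}\big(\overline{\Cc_{t,J}}\big).
\end{equation}

\begin{lemma}
\label{fewtypes}
Let $\Pi$ be a finite union of closed rational polyhedral cones of special valuations. Then its rational points have finitely many types.
\end{lemma}
\begin{proof}
By Proposition \ref{irrational} and Corollary \ref{finite}, $\theta(\Pi)$ is covered by finitely many chambers. By \eqref{tangent}, each chamber accounts for at most $2^n$ types.
\end{proof}

\begin{lemma}
\label{manytypes}
If the mutation class of $Q$ is infinite, then there are infinitely many types.
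\end{lemma}
\begin{proof}
The entries $b=b_{ij}$ with $i,j\leq n$ are unbounded as the seed $t$ varies. Given such an entry with $b\geq 3$, choose a rational $p$ over the chamber of $t$ with zero set $\{i,j\}$. We show that the type of $p$ bounds $b$.

Put $\lambda=(b+\sqrt{b^2-4})/2$, an irrational number. By \eqref{tangent} and Lemma \ref{ranktwo}, the boundary of $K_p$ consists of two half-hyperplanes, lying in the kernels of the linear forms
$$
\ell=\theta^t_i+\lambda^{\pm 1}\theta^t_j.
$$
An integral piecewise linear automorphism agrees with an element of $GL(\Lambda)$ on each of finitely many rational cones, and an irrational half-hyperplane meets the interior of one of these cones. Suppose that $p'$ is another point of the same kind, having the same type. Then some element of $GL(\Lambda)$ takes $\ell$ to a real multiple of one of the two forms $\ell'$ of $p'$. So the subgroups $\ell(\Lambda)$ and $\ell'(\Lambda)$ of $\rr$ are proportional. They therefore have the same ring of multipliers
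$$
{\mathfrak o}=\{c\in \rr\ :\ c\,\ell(\Lambda)\subset \ell(\Lambda)\},
$$
which is an order in a real quadratic field.

Let $\iota$ be the index of $\theta^t(\Lambda)$ in $\zz^n$. It does not depend on $t$, because both \eqref{rule} and the change of chart are unimodular on the half-space $\theta^t_k\geq 0$. With $b'$ and $\lambda'$ the numbers attached to $p'$, we have
$$
\iota\,\zz[\lambda']\subset \ell'(\Lambda)\subset \zz[\lambda'].
$$
Hence $\zz+\iota\,{\mathfrak o}\subset \zz[\lambda']$. Comparing discriminants gives
$$
(b')^2-4\leq \iota^2\,{\rm disc}({\mathfrak o}).
$$
So only finitely many values of $b'$ occur in the type of $p$.
\end{proof}

Lemmas \ref{fewtypes} and \ref{manytypes} prove the first statement of Theorem \ref{cone}.

\subsection{A threefold}
Let $Q$ be the acyclic triangle with all three arrows doubled. Its mutation class is infinite \cite{BR}. Add one frozen variable $z$, so that
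$$
y_1=x_2^{-2}x_3^{-2},\qquad y_2=z\,x_1^2x_3^{-2},\qquad y_3=x_1^2x_2^2.
$$
These are multiplicatively independent. The exchange relations are
$$
x_1x_1'=1+x_2^2x_3^2,\qquad x_2x_2'=x_3^2+z\,x_1^2,\qquad x_3x_3'=1+x_1^2x_2^2.
$$
Let $H={\mathbb G}_m$ act on $(x_1,x_2,x_3,z)$ with weights $(1,-1,1,0)$. It fixes the $y_j$. The first relation shows that $x_1$ and $x_2$ have no common zero, so the action is free. Then $U=\Spec A^H$ is a smooth affine log Calabi--Yau threefold for which no group has the cone property. Each further frozen variable, not occurring in the $y_j$, raises the dimension by one. This gives examples in all dimensions $d\geq 3$.

The failure does not depend on the presence of nonconstant units. The quiver $1\rightrightarrows 2\rightarrow 3\rightarrow 4$ has an invertible exchange matrix and infinite mutation class. With no frozen variables and $H$ trivial it gives a fourfold, whose only units are the constants by \eqref{divis}.

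\subsection{Finite mutation classes}
Finally, suppose that the mutation class is finite and $H$ is trivial. Write the matrix of a seed as a square block $B$ above a block $C$ of frozen rows. Call two seeds equivalent if they have the same $B$, and if $C'=XB+YC$ for integer matrices $X$ and $Y$ with $Y\in GL_{m-n}(\zz)$. In that case a monomial change of variables identifies their Laurent rings, preserving the $y_j$ and the degrees in the mutable variables. By \eqref{divis} it is an automorphism of $A$, and it carries one chamber to the other.

There are finitely many equivalence classes. Indeed, there are finitely many $B$. For each one, the rows of $C$ define a homomorphism from $\zz^{m-n}$ to the quotient of $\zz^n$ by the rows of $B$. Its image has the index $\iota$ considered above. By Hermite normal form, there are finitely many such homomorphisms up to $GL_{m-n}(\zz)$.

Let $\Pi$ be the union of the cones $\{v:\theta^t(v)\geq 0\}$, over one seed $t$ from each class. By Theorem \ref{main}, the set of special valuations is exactly $\Aut(U)\cdot \Pi$. This proves the last statement of Theorem \ref{cone}.

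\begin{thebibliography}{99}

\bibitem{Asai} S. Asai, {\em The wall-chamber structures of the real Grothendieck groups}, Adv. Math. 381 (2021).

\bibitem{Ax} J. Ax, {\em Injective endomorphisms of varieties and schemes}, Pacific J. Math. 31 (1969).

\bibitem{BFZ} A. Berenstein, S. Fomin, A. Zelevinsky, {\em Cluster algebras III: upper bounds and double Bruhat cells}, Duke Math. J. 126 (2005).

\bibitem{BCHM} C. Birkar, P. Cascini, C. Hacon, J. McKernan, {\em Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).

\bibitem{BMRRT} A. Buan, R. Marsh, M. Reineke, I. Reiten, G. Todorov, {\em Tilting theory and cluster combinatorics}, Adv. Math. 204 (2006).

\bibitem{BMR} A. Buan, R. Marsh, I. Reiten, {\em Cluster mutation via quiver representations}, Comment. Math. Helv. 83 (2008).

\bibitem{BR} A. Buan, I. Reiten, {\em Acyclic quivers of finite mutation type}, Int. Math. Res. Not. (2006).

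\bibitem{CK} P. Caldero, B. Keller, {\em From triangulated categories to cluster algebras II}, Ann. Sci. \'Ecole Norm. Sup. 39 (2006).

\bibitem{CL} P. Cao, F. Li, {\em The enough $g$-pairs property and denominator vectors of cluster algebras}, Math. Ann. 377 (2020).

\bibitem{CMMM} M.-W. Cheung, T. Magee, T. Mandel, G. Muller, {\em Valuative independence and cluster theta reciprocity}, preprint (2025).

\bibitem{CB} W. Crawley-Boevey, {\em Exceptional sequences of representations of quivers}, in Representations of algebras (Ottawa, 1992), CMS Conf. Proc. 14 (1993).

\bibitem{DK} R. Dehy, B. Keller, {\em On the combinatorics of rigid objects in 2-Calabi--Yau categories}, Int. Math. Res. Not. (2008).

\bibitem{DW} H. Derksen, J. Weyman, {\em On the canonical decomposition of quiver representations}, Compositio Math. 133 (2002).

\bibitem{FG} V. Fock, A. Goncharov, {\em Cluster ensembles, quantization and the dilogarithm}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009).

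\bibitem{FZ} S. Fomin, A. Zelevinsky, {\em Cluster algebras IV: coefficients}, Compos. Math. 143 (2007).

\bibitem{FK} C. Fu, B. Keller, {\em On cluster algebras with coefficients and 2-Calabi--Yau categories}, Trans. Amer. Math. Soc. 362 (2010).

\bibitem{FO} N. Fujita, H. Oya, {\em Newton--Okounkov polytopes of Schubert varieties arising from cluster structures}, preprint (2020).

\bibitem{GHKK} M. Gross, P. Hacking, S. Keel, M. Kontsevich, {\em Canonical bases for cluster algebras}, J. Amer. Math. Soc. 31 (2018).

\bibitem{HR} D. Happel, C. M. Ringel, {\em Tilted algebras}, Trans. Amer. Math. Soc. 274 (1982).

\bibitem{IY} O. Iyama, Y. Yoshino, {\em Mutation in triangulated categories and rigid Cohen--Macaulay modules}, Invent. Math. 172 (2008).

\bibitem{Liu} Y. Liu, {\em Special valuations and automorphisms of affine log Calabi--Yau varieties}, arXiv:2609.22737 (2026).

\bibitem{LXZ} Y. Liu, C. Xu, Z. Zhuang, {\em Finite generation for valuations computing stability thresholds and applications to K-stability}, Ann. of Math. 196 (2022).

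\bibitem{Muller} G. Muller, {\em Locally acyclic cluster algebras}, Adv. Math. 233 (2013).

\bibitem{Palu} Y. Palu, {\em Cluster characters for 2-Calabi--Yau triangulated categories}, Ann. Inst. Fourier 58 (2008).

\bibitem{Plamondon} P.-G. Plamondon, {\em Generic bases for cluster algebras from the cluster category}, Int. Math. Res. Not. (2013).

\bibitem{Qin} F. Qin, {\em Bases for upper cluster algebras and tropical points}, J. Eur. Math. Soc. 26 (2024).

\bibitem{RS} D. Rupel, S. Stella, {\em Dominance regions for rank two cluster algebras}, Ann. Comb. 27 (2023).

\bibitem{Totaro} B. Totaro, {\em The cone conjecture for Calabi--Yau pairs in dimension 2}, Duke Math. J. 154 (2010).

\end{thebibliography}

\end{document}
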